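\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathbin{\tilde{\times}}}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{\textsc{Torus Actions of Cohomogeneity Three}}
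\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Closed simply-connected $5$-manifolds are classified by their second homology and their second Stiefel--Whitney class \cite{Barden}. It is therefore reasonable to ask for a complete account of their symmetries. Oh \cite{Oh5} determined those with an effective action of $T^3$: they are the ones with torsion-free homology. Koll\'ar \cite{Kollar} determined those with a circle action without fixed points, a large class in which torsion of every order occurs. Actions of $\SU(2)$ and $\SO(3)$ are classified in \cite{Simas}.

The case of $T^2$ lies between those of Oh and Koll\'ar, and has been treated under additional geometric hypotheses. Rong \cite{Rong} assumed positive curvature, and Galaz-Garc\'ia and Searle \cite{GGS} non-negative curvature. Gozzi \cite{Gozzi} assumed the action to be polar. He classified these actions and showed that the underlying manifolds are the same as Oh's. Polarity rules out both finite isotropy groups and isolated singular orbits. Without it the orbit space contains a graph of exceptional orbits, which may be knotted.

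In this paper we remove the geometric hypotheses. We classify all smooth torus actions of cohomogeneity three on closed simply-connected manifolds of dimension at least five, we determine the second homology groups that occur, and in dimension five we find all the diffeomorphism types. Throughout, actions are smooth and effective.

The manifolds which are not on Oh's list arise as follows.

\smallskip
\noindent\textbf{Main Example.}
The maximal torus of $\SU(3)$ acts on the Wu manifold $\W=\SU(3)/\SO(3)$ with three isolated circle orbits. It has no fixed points, so equivariant connected sums are not available. We can, however, glue two $T^2$-manifolds after removing a tube around a circle orbit from each. Joining $w$ copies of $\W$ and $j$ linear $5$-spheres in this way gives a $T^2$-action on
$$\#_w\W\ \#_{b}(\Sph^3\times\Sph^2),\qquad b=w-1+j .$$
Each gluing raises the second Betti number by one. It turns out that this cost cannot be avoided, and that no other kind of torsion can be produced.

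\begin{THM}\label{A}
A closed simply-connected $5$-manifold admits an action of $T^2$ if and only if it is diffeomorphic to one of the following:
\begin{enumerate}
\item[a)] $\Sph^5$, or a connected sum of copies of $\Sph^3\times\Sph^2$ and $\Sph^3\tw\Sph^2$;
\item[b)] $\#_w\W\ \#_b(\Sph^3\times\Sph^2)$ with $1\le w\le b+1$.
\end{enumerate}
\end{THM}

Here $\Sph^3\tw\Sph^2$ is the non-trivial $\Sph^3$-bundle over $\Sph^2$. The restriction behind Theorem \ref{A} holds in all dimensions, and is sharp in each.

\begin{THM}\label{B}
Let $d\ge5$. An abelian group is the second homology group of a closed simply-connected $d$-manifold $M$ with an action of $T^{d-3}$ if and only if it is isomorphic to
$$\ZZ^b\oplus(\ZZ_2)^w\qquad\text{with}\qquad 0\le w\le b+d-4 .$$
For any such action, $w$ is the number of orbits with isotropy group $\ZZ_2\times\ZZ_2$, and $M$ is spin$^c$ if and only if $w=0$.
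\end{THM}

As for the actions themselves, the orbit space is a $3$-sphere with some open balls removed, and it contains a graph. We attach an element of finite order in $T$ to each edge of the graph, and a circle subgroup to each face of the boundary. To each boundary sphere and each isolated singular orbit we attach an \emph{Euler vector} in the Lie algebra of $T$. The result is a \emph{weighted orbit space}; see Definition \ref{weights}.

\begin{THM}\label{C}
Let $d\ge 5$. Actions of $T^{d-3}$ on closed oriented simply-connected $d$-manifolds, up to orientation preserving equivariant diffeomorphism, correspond bijectively to the isomorphism classes of weighted orbit spaces satisfying the two conditions of Theorem \ref{sc}. An action is polar for some invariant metric if and only if all its Euler vectors vanish.
\end{THM}

This continues the classification in cohomogeneity two of \cite{OR,KMP,Oh5}, and that of circle actions on $4$-manifolds in \cite{Fintushel}. For $d=5$ and vanishing Euler vectors the data are the boundary trees of \cite{Gozzi}.

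The \emph{degree of symmetry} $N(M)$ is the largest dimension of the isometry group of a metric on $M$. Combining Theorem \ref{A} with the results quoted above, we obtain the list of all simply-connected $5$-manifolds with $N(M)\ge2$. We write $\B$ for the Brieskorn manifold of type $(2,3,3,3)$, which is spin and has $H_2=(\ZZ_2)^2$.

\begin{THM}\label{D}
Let $M$ be a closed simply-connected $5$-manifold other than $\Sph^5$, $\Sph^3\times\Sph^2$, $\Sph^3\tw\Sph^2$ and $\W$. Then:
\begin{enumerate}
\item[a)] $N(M)=4$ if $M=\#_b(\Sph^3\times\Sph^2)$;
\item[b)] $N(M)=3$ if $M$ is $(\Sph^3\tw\Sph^2)\#_b(\Sph^3\times\Sph^2)$, $\#_l\W$ or $\#_l\B$;
\item[c)] $N(M)=2$ if $M=\#_w\W\ \#_b(\Sph^3\times\Sph^2)$ with $1\le w\le b+1$;
\item[d)] $N(M)\le1$ in all other cases.
\end{enumerate}
\end{THM}

We also determine which simply-connected $5$-manifolds collapse to dimension three with bounded curvature and diameter, and we show that torsion forces $K$-contact structures on such $5$-manifolds to be quasi-regular. We do not separate $N(M)=1$ from $N(M)=0$. Nor do we address the classification of non-negatively curved $5$-manifolds with only circle symmetry, which is mentioned as open in \cite{Gozzi}.

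Several ingredients come from earlier work. For $T^2$-actions with orbit space $\Sph^3$, the local structure of the graph is described in \cite[Section 4]{GGS}. Lemma \ref{forest} extends an observation of Montgomery and Yang \cite{MY} which is used there. The gluing of local models follows Haefliger and Salem \cite{HS}; see \cite{KK,Wiemeler} for locally standard actions. The last assertion of Theorem \ref{C} is close to the criterion of Caramello and T\"oben \cite{CT} for infinitesimally polar torus actions. Koll\'ar \cite{Kollar} computed the torsion of Seifert bundles from the Leray spectral sequence of the orbit map, and we use an equivariant version of that sequence.

\smallskip
Section \ref{s1} describes the orbit space and the restrictions that simple connectivity places on it. Section \ref{s2} contains the examples. Theorem \ref{C} is proved in Section \ref{s3}, and Theorems \ref{A} and \ref{B} in Section \ref{s4}; these two proofs are independent. The applications are in Section \ref{s5}.

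\section{Preliminaries on Orbit Spaces}\label{s1}

Let $T=\ft/\Lambda$ be a torus of dimension $k\ge2$, so that $\Lambda=\pi_1(T)$. Let $T$ act on a closed connected orientable manifold $M^{k+3}$, with orbit map $\pi:M\to X=M/T$. We refer to \cite{Bredon} for the basic theory. A neighborhood of an orbit has the form $T\times_KV$, where $K$ is the isotropy group and $V$ the slice. Since $T$ is connected and abelian, and the action is effective, $K$ is embedded in $\SO(V)$.

\begin{lem}\label{slices}
The pair $(K,V)$ is one of the following, where $T^j$ acts on $\CC^j$ in the standard way:
\begin{enumerate}
\item[a)] $V=\RR^3$, and $K$ is trivial, a finite cyclic group of rotations, or the diagonal subgroup $\ZZ_2\times\ZZ_2\subset\SO(3)$;
\item[b)] $V=\CC^2$, and $K\subset T^2$ is one-dimensional with identity component different from the coordinate circles;
\item[c)] $V=\CC^2$ and $K=S^1\times\ZZ_m\subset T^2$, with $m\ge1$;
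\item[d)] $K=T^2$ and $V=\CC^2\oplus\RR$, or $K=T^3$ and $V=\CC^3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\dim K=j$, then $\dim V=j+3$, and comparing ranks gives $j\le3$. For $j=0$ we have listed the finite abelian subgroups of $\SO(3)$. The centralizer of a circle in $\SO(4)$ is a maximal torus or a copy of $\operatorname{U}(2)$, so for $j=1$ the abelian group $K$ lies in a maximal torus. For $j=2,3$ the identity component of $K$ is a maximal torus of $\SO(V)$, which is its own centralizer.
\end{proof}

In case b) the quotient $\Sph^3/K$ is a $2$-sphere with at most two cone points. Thus $X$ is a topological $3$-manifold, whose boundary consists of the orbits of types c) and d). We use the following terms.
\begin{itemize}
\item A \emph{circle point} is an orbit of type b).
\item A \emph{Klein point} is an orbit with isotropy $\ZZ_2\times\ZZ_2$.
\item An \emph{edge} $e$ is a component of the set of orbits with non-trivial finite cyclic isotropy. Its isotropy group is $T_e$, of order $m_e$.
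\item A \emph{face} $F$ is the closure of a component of the set of orbits of type c). It is fixed by a circle $S^1_F$, generated by a primitive vector $\pm v_F\in\Lambda$.
\end{itemize}
Three edges of order two end at a Klein point, at most two edges end at a circle point, and at most one ends at a boundary point. The vectors of the faces meeting at a point are part of a basis of $\Lambda$. In particular, each face is a compact surface embedded in $\partial X$.

Let $S$ be the union of $\partial X$ and the circle points, and call its components \emph{nodes}. We put
\begin{align*}
n&=\#\{\text{circle points}\}, & r&=\#\{\text{components of }\partial X\},\\
w&=\#\{\text{Klein points}\}, & f&=\#\{\text{faces}\}.
\end{align*}
The action on $M_0=\pi^{-1}(X\setminus S)$ is almost free, so $O=X\setminus S$ is an orbifold. Its homotopy groups are by definition those of $ET\times_TM_0$. If $X_{reg}$ is the set of principal orbits and $\mu_e$ is a meridian of $e$, then $\pi_1^{orb}(O)$ is the quotient of $\pi_1(X_{reg})$ by the relations $\mu_e^{m_e}=1$. There is an exact sequence
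\begin{equation}\label{htpy}
\pi_2^{orb}(O)\xrightarrow{\ \partial\ }\Lambda\to\pi_1(M_0)\to\pi_1^{orb}(O)\to1 .
\end{equation}

\begin{lem}\label{pi1}
$M$ is simply-connected if and only if $\pi_1^{orb}(O)=1$ and $\Lambda$ is generated by the image of $\partial$ together with the vectors $v_F$.
\end{lem}

\begin{proof}
The strata of $M\setminus M_0$ have codimension at least two. Those of codimension two lie over the faces, and their meridians are orbits of the circles $S^1_F$. By general position, $\pi_1(M)$ is the quotient of $\pi_1(M_0)$ by the images of the $v_F$. Now apply \eqref{htpy}.
\end{proof}

For the rest of this section $M$ is simply-connected. Then so is $X$, and by the Poincar\'e conjecture it is a $3$-sphere with $r$ open balls removed. Let $X^+\cong\Sph^3$ be obtained by collapsing each boundary sphere to a point. The edges form a graph $\Gamma\subset X^+$ whose vertices are the nodes and the Klein points. For a prime $p$, let $\Gamma_p\subset\Gamma$ be the closure of the union of the edges with $p\mid m_e$.

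\begin{lem}\label{forest}
For every prime $p$, the set $\Gamma_p$ contains no simple closed curve.
\end{lem}

\begin{proof}
Suppose that $\kappa\subset\Gamma_p$ is such a curve. The linking number with $\kappa$ modulo $p$ is a homomorphism $\pi_1(X_{reg})\to\ZZ_p$. It sends $\mu_e$ to $\pm1$ if $e\subset\kappa$, and to $0$ otherwise. Hence it is onto and kills every $\mu_e^{m_e}$. This contradicts $\pi_1^{orb}(O)=1$.
\end{proof}

In particular no edge is a closed curve, and each $\Gamma_p$ is a forest.

\begin{cor}\label{count}
There is at least one node. If $w>0$, then $w\le n+r-2$.
\end{cor}

\begin{proof}
Klein points are trivalent in $\Gamma_2$ and lie in no other $\Gamma_p$, so the leaves of every $\Gamma_p$ are nodes. If there were no nodes, there would be no edges. Then $M$ would be a principal $T$-bundle over $\Sph^3$, which is not simply-connected. For the second claim, a tree with at least $j\ge1$ trivalent vertices has at least $j+2$ leaves. Apply this to the components of $\Gamma_2$ that contain Klein points.
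\end{proof}

\section{Examples of Torus Actions}\label{s2}

All the examples in this section are simply-connected $5$-manifolds with an action of $T=T^2$ that has no fixed points.

\begin{ex}\label{linear}
Let $\chi_0,\chi_1,\chi_2$ be pairwise linearly independent characters which generate the character group of $T$. They define an action on $\Sph^5\subset\CC^3$. The three coordinate circles are circle points. Every other point has finite isotropy, and this is cyclic because a single character embeds it in $S^1$. Thus $n=3$ and $r=w=0$.

Every pair $(K,V)$ of type b) occurs in one of these actions. Indeed, write $K=\ker\chi_0$, and extend the two weights of $V$ to characters $\chi_1,\chi_2$ of $T$. Each is independent of $\chi_0$, since it is non-trivial on the identity component of $K$. If $\chi_1$ and $\chi_2$ are dependent, replace $\chi_2$ by $\chi_2+\chi_0$. The resulting action is effective because $K$ is faithful on $V$.
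\end{ex}

\begin{ex}\label{bundles}
The manifold $\#_{b+1}\CC\mathbb{P}^2$ carries an action of $T^2$ \cite{OR}. A circle bundle over it with primitive Euler class is simply-connected and has $H_2=\ZZ^b$. The Euler class $(1,\dots,1)$ gives a spin manifold, and for $b\ge1$ the class $(1,0,\dots,0)$ gives a non-spin one. These are all the manifolds in part a) of Theorem \ref{A}. The action lifts to the bundle \cite{HY}, so $T^3$ acts on the total space. We restrict it to a $2$-torus containing the structure group.
\end{ex}

\begin{ex}\label{wu}
Regard $\W$ as the set of symmetric matrices $A\in\SU(3)$. The diagonal torus of $\SU(3)$ acts by $t\cdot A=tAt$, and $t$ fixes $A$ exactly when $t_it_j=1$ for all $i,j$ with $A_{ij}\ne0$.

The diagonal matrices form one orbit, which is a Klein point. For each transposition, the monomial matrices of that type form an orbit with circle isotropy. The remaining block diagonal matrices have isotropy $\ZZ_2$, and all other matrices have trivial isotropy. Thus $n=3$, $r=0$ and $w=1$, and $\Gamma$ is the claw of \cite{GGS}.
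\end{ex}

\begin{ex}\label{sums}
Suppose that $M_1$ and $M_2$ have circle points with the same pair $(K,V)$. Remove an open tube around each of the two orbits, and glue along the common boundary $T\times_K\Sph^3$. The orbits have codimension four, so both pieces and their union are simply-connected. The numbers $r$ and $w$ add, and $n=n_1+n_2-2$.

In a sum of copies of $\W$, each circle point has the slice of one of the circle points of $\W$, so a further copy can always be attached. By Example \ref{linear} we can also attach a linear sphere at any circle point. Using $w\ge1$ copies of $\W$ and $j\ge0$ spheres, we obtain an action with $w$ Klein points and with
$$r=0,\qquad n=w+j+2 .$$
The underlying manifold is identified in Section \ref{s4}.
\end{ex}

\section{Equivariant Classification}\label{s3}

In this section $X$ is a $3$-sphere with $r\ge0$ balls removed, there is at least one node, and $M$ need not be simply-connected. Fix orientations of $T$ and $M$. They orient $X$.

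An orientation of an edge $e$ orients its normal plane in the slice. Let $t_e\in T_e$ be the element which rotates this plane by $2\pi/m_e$. Reversing $e$ inverts $t_e$.

Next choose a connection on $M_0\to O$. Its curvature $\Omega$ is a closed $\ft$-valued $2$-form on $O$, whose class does not depend on the choice. For a node $\nu$, let $\Sigma_\nu\subset O$ be the sphere bounding a small neighborhood of $\nu$, with the boundary orientation. The \emph{Euler vector} of $\nu$ is
$$\eps_\nu=\int_{\Sigma_\nu}\Omega\ \in\ft .$$
These vectors satisfy
\begin{equation}\label{euler}
\sum_\nu\eps_\nu=0,\qquad \exp\eps_\nu=\prod t_e ,
\end{equation}
where the product runs over the ends of edges at $\nu$, oriented away from $\nu$. The first identity is Stokes' theorem. For the second, choose the connection to be flat near the cone points of $\Sigma_\nu$. The holonomy around such a point is $t_e$, and we apply Stokes' theorem to the complement of small discs around them.

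We now compute these invariants at a circle point. Let $a_1,a_2\ge1$ be integers, and let $\tau_1,\tau_2\in\ft$ be such that
\begin{equation}\label{basis}
(a_1\tau_1,\,a_1)\ \text{ and }\ (a_2\tau_2,\,-a_2)\ \text{ are part of a basis of }\Lambda\oplus\ZZ .
\end{equation}
These two vectors define an embedding of $T^2$ in $\tilde T=T\times S^1$. Put
$$D(\tau_1,\tau_2)=\tilde T\times_{T^2}\DD^4 ,$$
regarded as a $T$-manifold. Replacing $(\tau_1,\tau_2)$ by $(\tau_1+\lambda,\tau_2-\lambda)$ with $\lambda\in\Lambda$ only changes the splitting of $\tilde T$. Hence $D(\tau_1,\tau_2)$ depends only on $\exp\tau_1$, $\exp\tau_2$ and $\tau_1+\tau_2$.

\begin{lem}\label{model}
The oriented tubes around circle points are exactly the manifolds $D(\tau_1,\tau_2)$, oriented so that the outgoing edges have weights $\exp\tau_1$ and $\exp\tau_2$ and the Euler vector is $\tau_1+\tau_2$. A weight equal to $1$ stands for a missing edge. Moreover, $\tau_1+\tau_2\neq0$.
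\end{lem}

\begin{proof}
We have $D(\tau_1,\tau_2)=T\times_K\DD^4$, where $K=T\cap T^2$ is the kernel of $(s_1,s_2)\mapsto s_1^{a_1}s_2^{-a_2}$. This is of type b).

Conversely, let $K\subset T^2$ be of type b). The torus $\tilde T=(T\times T^2)/K$ contains both $T$ and $T^2$, and $T\times_K\DD^4=\tilde T\times_{T^2}\DD^4$. Choose a splitting $\tilde T=T\times S^1$. The coordinate circles of $T^2$ project non-trivially to $S^1$, so they have generators as in \eqref{basis}.

Away from its two poles, $\Sigma=\Sph^3/K$ has coordinates $(\rho,\phi)\in(0,1)\times\RR/\ZZ$. A $\tilde T$-invariant connection has the form $dt+A(\rho)\,d\phi$ there. It must annihilate the collapsing circles, so $A(0)=-\tau_1$ and $A(1)=\tau_2$. For the orientation $d\rho\wedge d\phi$ the Euler vector is therefore $\tau_1+\tau_2$. The element $\exp\tau_i$ is reached at time $1/a_i$ along the $i$-th coordinate circle, so it rotates the corresponding normal plane by $2\pi/a_i$. The opposite orientation is obtained by inverting the factor $S^1$.

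Finally, $\tau_1+\tau_2=0$ would make the vectors in \eqref{basis} proportional.
\end{proof}

Let $X'$ be $X$ with a small open ball around each circle point removed. It is a smooth orbifold with corners: by \cite{Schwarz}, the squared norms $|z_i|^2$ in the slices serve as coordinates normal to the faces.

\begin{defn}\label{weights}
A \emph{weighted orbit space} consists of an oriented $3$-sphere $X$ with $r$ balls removed, $n$ interior circle points with $n+r\ge1$, and a structure of smooth orbifold with corners on $X'$. The local groups are cyclic, or are $\ZZ_2\times\ZZ_2$ at interior Klein points. The singular set meets $\partial X'$ transversally and away from the corners, and all corners lie in $\partial X$. The following weights are given.
\begin{enumerate}
\item Each oriented edge has an element $t_e\in T$ of order $m_e$, which is inverted when $e$ is reversed. At a Klein point the three weights are the involutions of a subgroup $\ZZ_2\times\ZZ_2$.
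\item Each face has a primitive vector $\pm v_F\in\Lambda$. Where $j$ faces meet, their $j$ vectors are part of a basis. If $e$ ends on $F$, then $\langle t_e\rangle\cap S^1_F=1$.
\item Each node has a vector $\eps_\nu\in\ft$, and \eqref{euler} holds.
\item At most two edges end at a circle point, and the weights there have the form $\exp\tau_1$, $\exp\tau_2$, $\eps_\nu=\tau_1+\tau_2$ with \eqref{basis}.
\end{enumerate}
An \emph{isomorphism} is a diffeomorphism of the orbifolds $X'$ which preserves the orientation and the weights.
\end{defn}

\begin{thm}\label{reconstruct}
Every weighted orbit space comes from a closed oriented $T$-manifold, which is unique up to orientation preserving equivariant diffeomorphism.
\end{thm}

\begin{proof}
We first work over $X'$. Consider a point which lies on $j$ faces and has local group $G$. The weights embed $T^j\times G$ in $T$, and so determine a model
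$$T\times_{T^j\times G}(\CC^j\times\RR^{3-j})$$
over the chart $[0,\infty)^j\times\RR^{3-j}$. A change of chart preserving the orientation and the weights is $G$-equivariant, and has the form $(x_i,y)\mapsto(x_iu_i,h)$ with smooth functions $u_i>0$. It lifts to the equivariant diffeomorphism $(z_i,y)\mapsto(z_i\sqrt{u_i},h)$. Thus $T$-manifolds over $X'$ with the given $t_e$ and $v_F$ exist locally, and any two are locally isomorphic over $X'$.

By \cite[Theorem 3.1]{HS}, an equivariant diffeomorphism which preserves each orbit has the form $p\mapsto g(p)\cdot p$, for a smooth invariant map $g$ to $T$. Let $\mathcal T$ be the sheaf of these maps on $X'$. It is the quotient of a fine sheaf by the constant sheaf $\Lambda$, so
$$H^i(X';\mathcal T)\cong H^{i+1}(X';\Lambda),\qquad i\ge1 .$$
Choose local models over a good cover, and isomorphisms between them over the double overlaps. Their failure to satisfy the cocycle condition is a class in $H^2(X';\mathcal T)=H^3(X';\Lambda)$. This group is zero because $\partial X'\ne\emptyset$. Hence the models can be glued, and $H^2(X';\Lambda)$ acts simply transitively on the resulting manifolds up to isomorphism over $X'$.

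Twisting by $\xi\in H^2(X';\Lambda)$ adds to $\Omega$ the curvature of a principal bundle with Chern class $\xi$. Up to a universal sign, it therefore adds $\xi(\Sigma_\nu)$ to $\eps_\nu$. Now $X'$ is a sphere with one ball removed for each node, so evaluation on the $\Sigma_\nu$ identifies $H^2(X';\Lambda)$ with the families $(\lambda_\nu)$ in $\Lambda$ of sum zero. Two solutions of \eqref{euler} differ by exactly such a family. Thus there is a unique $T$-manifold $M'$ over $X'$ with all the prescribed weights.

It remains to fill in the circle points. The same argument over $\Sigma_\nu$ shows that the boundary component of $M'$ at a circle point $\nu$ is determined by its edge weights and $\eps_\nu$. By Lemma \ref{model} it is the boundary of $D(\tau_1,\tau_2)$, and this is the only tube with these weights. Gluing in these tubes proves existence.

For uniqueness it suffices to show that an orientation preserving equivariant diffeomorphism $\psi$ of $\partial D(\tau_1,\tau_2)$ is equivariantly isotopic to the identity, since it then extends over the tube. The groups generated by $\exp\tau_1$ and $\exp\tau_2$ intersect trivially, so the induced map on $\Sigma_\nu$ fixes each cone point. An orientation preserving diffeomorphism of a sphere with at most two cone points, fixing them, is isotopic to the identity. Lifting the isotopy with a connection, we may assume that $\psi$ is given by a map $\Sigma_\nu\to T$. Such a map has a logarithm, and scaling the logarithm to zero completes the isotopy.
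\end{proof}

Call an integer valued function $q$ on the set of nodes and Klein points \emph{admissible} if its values at the two ends of each edge $e$ are congruent modulo $m_e$.

\begin{thm}\label{sc}
The manifold associated with a weighted orbit space is simply-connected if and only if:
\begin{enumerate}
\item $\pi_1(X_{reg})$ is normally generated by the elements $\mu_e^{m_e}$;
\item $\Lambda$ is generated by the vectors $v_F$ and the sums $\sum_\nu q(\nu)\,\eps_\nu$ over the nodes, where $q$ is admissible.
\end{enumerate}
\end{thm}

\begin{proof}
The first condition says that $\pi_1^{orb}(O)=1$. Assume it, and put $E=ET\times_TM_0$. By Lemma \ref{pi1} we have to compute the image of $\partial$. We have $\pi_2(E)=H_2(E)$, and $\partial$ is evaluation of the Chern class of $ET\times M_0\to E$. Up to sign, the real Chern class is the pull-back of $[\Omega]$. So we must find the image of $H_2(E)$ in $H_2(O)$, the homology of the underlying space.

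Let $O^\circ$ and $E^\circ$ be obtained by deleting the Klein orbits. These have codimension three, so $H_2(E^\circ)\to H_2(E)$ is onto. Over $X_{reg}$ the map $E\to O$ is a homotopy equivalence. The Thom isomorphism along the edges then gives a commutative diagram with exact rows
$$\begin{array}{ccccccc}
H_2(X_{reg})&\to&H_2(E^\circ)&\to&\bigoplus_e\ZZ&\to&H_1(X_{reg})\\
\|&&\downarrow&&\downarrow&&\|\\
H_2(X_{reg})&\to&H_2(O^\circ)&\to&\bigoplus_e\ZZ&\to&H_1(X_{reg}).
\end{array}$$
The third vertical map is multiplication by $m_e$ on the summand of $e$, since a normal disc in $M$ covers one in $X$ with this degree. Hence a class in $H_2(O^\circ)$ lifts exactly when its intersection number with each edge $e$ is divisible by $m_e$.

Every class in $H_2(O^\circ)$ has the form $\sum q(x)\Sigma_x$, where $\Sigma_x$ is a small sphere around the node or Klein point $x$. The divisibility condition says that $q$ is admissible. The integral of $\Omega$ around a Klein point is zero, so the image of $\partial$ consists of the stated sums.
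\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The bijection follows from Corollary \ref{count} and Theorems \ref{reconstruct} and \ref{sc}.

For a polar metric, the orthogonal complement of the orbits is a flat connection, so the Euler vectors vanish. Conversely, suppose that they vanish. By Lemma \ref{model} there are no circle points. At a leaf of $\Gamma_p$, exactly one factor of the product in \eqref{euler} has order divisible by $p$, so the product is not $1$. Hence there are no edges either. What remains is a manifold with corners whose faces are marked by circles. With a metric making the faces totally geodesic and the angles right, these are Coxeter polar data in the sense of \cite{GZ}. The polar manifold constructed there has the same weighted orbit space as $M$, and Theorem \ref{reconstruct} identifies the two.
\end{proof}

\section{Diffeomorphism Classification}\label{s4}

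The fundamental group depends on how the graph is embedded. Once it is trivial, the second homology depends only on the four numbers $n,r,f,w$.

\begin{thm}\label{homology}
Let $T^k$ act on a closed simply-connected manifold $M^{k+3}$. Then
$$H_2(M;\ZZ)\cong\ZZ^b\oplus(\ZZ_2)^w,\qquad b=n+r+f-k-1 .$$
If $w>0$, then $w_2(M)$ is non-zero on some element of order two.
\end{thm}

We work with the Borel construction $M_T=ET\times_TM$, and with integer coefficients unless others are indicated. The space $M_T$ is simply-connected. The homotopy sequence of $M\to M_T\to BT$ and the Hurewicz theorem give a split exact sequence
\begin{equation}\label{borel}
0\to H_2(M)\to H_2(M_T)\to\ZZ^k\to0 .
\end{equation}
So it suffices to find the rank of $H^2(M_T)$ and the torsion of $H^3(M_T)$.

Consider the Leray spectral sequence of $M_T\to X$,
$$E_2^{ij}=H^i(X;\mathcal H^j)\Longrightarrow H^{i+j}(M_T),\qquad \mathcal H^j_x=H^j(BT_x).$$
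Here $\mathcal H^0=\ZZ$ and $\mathcal H^1=0$. The stalk of $\A=\mathcal H^2$ at $x$ is the character group $\widehat{T_x}$, and a germ at $x$ is carried to nearby points by restriction of characters. By Lemma \ref{slices}, every isotropy group other than $\ZZ_2\times\ZZ_2$ is the product of a torus and a cyclic group. Hence $\mathcal H^3$ is supported at the Klein points, where its stalk is $\ZZ_2$.

The next lemma is where Lemma \ref{forest} is used.

\begin{lem}\label{sheaf}
$H^0(X;\A)$ has rank $n+f$, and $H^1(X;\A)$ is torsion-free.
\end{lem}

\begin{proof}
Fix the signs of the $v_F$. Evaluating characters on them gives a surjection of sheaves $\A|_{\partial X}\to\bigoplus_F\ZZ_F$, where $\ZZ_F$ is the constant sheaf on $F$ extended by zero. The kernel has finite stalks and is supported at the ends of edges. Therefore $H^0(\partial X;\A)$ has rank $f$, and
$$H^1(\partial X;\A)\cong\bigoplus_FH^1(F)$$
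is torsion-free. Rationally, $\A$ is supported on $S$, and it has rank one at each circle point. This proves the first claim.

Let $Y$ be the union of $S$ and the Klein points. On $X\setminus Y$ the sheaf $\A$ is supported on the edges, and it is constant on each of these open intervals. This gives an exact sequence
$$H^0(Y;\A)\xrightarrow{\ \delta\ }\bigoplus_e\widehat{T_e}\longrightarrow H^1(X;\A)\longrightarrow H^1(\partial X;\A).$$
The $e$-component of $\delta$ is the difference of the restrictions to $T_e$ of the characters at the two ends of $e$. It suffices to show that $\delta$ is onto, and we may check this after localizing at a prime $p$. Only the edges of $\Gamma_p$ then contribute.

Choose a root in each tree of $\Gamma_p$. We show that the summand $\widehat{T_e}$ lies in the image, by downward induction on the distance from $e$ to the root. Let $y\in X$ be the end of $e$ which is farther from the root, and let $\chi\in\widehat{T_e}$.

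If $y$ lies on a face $F$, then $T_y=S^1_F\times T_e$, and we extend $\chi$ trivially on $S^1_F$. This is a section over $Y$ supported at $y$. Its image under $\delta$ is $\pm\chi$.

If $y$ is an interior point, it is isolated in $Y$. Any extension of $\chi$ to $T_y$ is then a section supported at $y$. Its image is $\pm\chi$ plus terms on the other edges of $\Gamma_p$ at $y$. These edges are farther from the root, so those terms lie in the image by induction.
\end{proof}

An orbit with finite isotropy has an oriented normal bundle of rank three, and hence an equivariant Thom class in $H^3(M_T)$. Let $u$ be the class of a principal orbit; it does not depend on the orbit, since $X_{reg}$ is connected. Let $u_y$ be the class of a Klein point $y$.

\begin{lem}\label{thom}
We have $u=0$ and $4u_y=0$. The restriction of $u_y$ to $H^3(BT_z)$, for a Klein point $z$, is non-zero exactly when $z=y$.
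\end{lem}

\begin{proof}
Let $U$ be a closed tube around an orbit with isotropy $K$ and slice $V$. By the Thom isomorphism,
$$H^3_T(M,M\setminus U)\cong H^{3-\dim V}(BK).$$
Since $U$ contains principal orbits, $u$ lies in the image of this group.

By Corollary \ref{count} we can choose the orbit over a point of $S$. Then $\dim V\ge4$, so $u=0$. If instead we choose the orbit over $y$, the group is infinite cyclic and its generator maps to $u_y$. A principal orbit meets the slice in four points, all with the same sign, so $4u_y=u=0$.

The restriction of $u_y$ to any other orbit is zero. Its restriction to $BT_y$ is the Euler class of $V$. This representation is the sum of the three non-trivial characters of $\ZZ_2\times\ZZ_2$, so modulo two its Euler class is
\begin{equation}\label{w3}
w_3(V)=\alpha\beta(\alpha+\beta)\neq0\quad\text{in}\quad H^*(BT_y;\ZZ_2)=\ZZ_2[\alpha,\beta].
\end{equation}
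This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
We first claim that $E^{30}_\infty=0$. If $r>0$, then $H^3(X)=0$. If $r=0$, then $E^{30}_\infty$ is generated by the pull-back of the orientation class of $X$, which is $u=0$. Since $\mathcal H^1=0$, we obtain an exact sequence
$$0\to H^2(X)\to H^2(M_T)\to H^0(X;\A)\xrightarrow{\ d_3\ }H^3(X)\to0 .$$
For all $r\ge0$ we have $b_2(X)-b_3(X)=r-1$. By Lemma \ref{sheaf},
$$\rk H^2(M_T)=n+f+r-1 ,$$
and \eqref{borel} gives the formula for $b$.

In total degree three, $E_\infty^{30}=E_\infty^{21}=0$, and $E_\infty^{12}$ is a subgroup of $H^1(X;\A)$. So the restriction to the Klein orbits,
$$H^3(M_T)\to H^0(X;\mathcal H^3)=(\ZZ_2)^w ,$$
has torsion-free kernel, and is injective on the torsion subgroup. By Lemma \ref{thom} the classes $u_y$ are torsion and map to a basis. Hence the torsion subgroup of $H^3(M_T)$ is $(\ZZ_2)^w$. By universal coefficients and \eqref{borel}, so is that of $H_2(M)$.

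Finally, let $w>0$. The tangent bundle of $M$ extends to an oriented bundle $\eta$ over $M_T$. On $BT_y$ it restricts to the sum of $V$ and a trivial bundle, so $w_3(\eta)\ne0$ by \eqref{w3}. As $w_3(\eta)=Sq^1w_2(\eta)$, the class $w_2(\eta)$ has no integral lift. A homomorphism $H_2(M_T)\to\ZZ_2$ which vanishes on the torsion subgroup lifts to $\ZZ$. Hence $w_2(\eta)$ is non-zero on a torsion class, and by \eqref{borel} this class comes from $H_2(M)$.
\end{proof}

For $r=0$, the inequality $b\ge0$ recovers the bound $n\ge k+1$ of \cite{Rong,GGS}. Combining Theorem \ref{homology} with Corollary \ref{count}, we obtain
\begin{equation}\label{bound}
w\ \le\ b+k-1-f\qquad\text{whenever } w>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite{Barden}, a closed simply-connected $5$-manifold is determined by $H_2$ and by an invariant $i(M)\in\{0,1,\dots,\infty\}$. This invariant is $0$ if $M$ is spin. Otherwise $2^{i(M)}$ is the least order of a homology class on which $w_2$ is non-zero.

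Let $T^2$ act on $M$, and apply Theorem \ref{homology}. If $w=0$, then $H_2(M)$ is free, and $M$ is as in a). If $w>0$, then $H_2(M)=\ZZ^b\oplus(\ZZ_2)^w$ and $i(M)=1$. These are the invariants of $\#_w\W\ \#_b(\Sph^3\times\Sph^2)$, and \eqref{bound} gives $w\le b+1$.

Conversely, the manifolds in a) occur in Example \ref{bundles}. The actions of Example \ref{sums} have $w$ Klein points and $b=n-3=w-1+j$, with $w\ge1$ and $j\ge0$ arbitrary. By the previous paragraph they realize all the manifolds in b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $k=d-3$. The restriction on $H_2(M)$, and the meaning of $w$, follow from Theorem \ref{homology} and \eqref{bound}. A simply-connected manifold is spin$^c$ exactly when $w_2$ vanishes on the torsion of $H_2$. By Theorem \ref{homology} this happens exactly when $w=0$.

Conversely, let $w\le b+k-1$. By Theorem \ref{A} there is a simply-connected $5$-manifold $N$ with a $T^2$-action and $H_2(N)=\ZZ^{b+k-2}\oplus(\ZZ_2)^w$. Choose a surjection $c:H_2(N)\to\ZZ^{k-2}$, and let $M\to N$ be the principal $T^{k-2}$-bundle with Chern class $c$. Then $M$ is simply-connected, and $H_2(M)=\pi_2(M)=\ker c\cong\ZZ^b\oplus(\ZZ_2)^w$.

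Since \eqref{borel} splits, $c$ extends to the Borel construction of $N$. By \cite{HY} the $T^2$-action therefore lifts to $M$, commuting with the structure group. This gives an effective action of $T^k$.
\end{proof}

\section{Applications to Isometry Groups}\label{s5}

\begin{proof}[Proof of Theorem \ref{D}]
Let a compact connected group $G$ act on $M$. The four excluded manifolds are the only simply-connected closed $5$-manifolds which can be homogeneous or of cohomogeneity one \cite{DeVito,Hoelscher}. So a principal orbit $P$ has dimension at most three, and $G$ acts effectively on it.

If $G$ is a torus, then $\dim G\le3$. Dimension three is possible exactly for the manifolds with torsion-free homology \cite{Oh5}, and dimension two exactly for those of Theorem \ref{A}.

If $G$ is not abelian, it contains $\SU(2)$ or $\SO(3)$. By \cite[Theorems C and D]{Simas}, there are then two possibilities.

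In the first, $M$ is a connected sum of copies of $\W$ and $\B$, and hence is $\#_l\W$ or $\#_l\B$. All these manifolds admit actions of $\SO(3)$. By Theorem \ref{A}, none of them except $\W$ admits an action of $T^2$. Thus $G$ has rank one, and $N(M)=3$.

In the second, $M=\#_b(\Sph^3\times\Sph^2)$ with $b\ge2$, and every non-trivial action of $\SU(2)$ on $M$ has two-dimensional principal orbits. Suppose that $\dim G\ge5$. Then $\dim P=3$, and the isotropy group is a subgroup of $\operatorname{O}(3)$ of dimension at least two, so it contains $\SO(3)$. Hence $P$ has constant curvature, and the compact group $G$ is locally $\SO(4)$. One of its simple factors is then transitive on $P$, a contradiction. Thus $N(M)\le4$. Equality is attained by the actions of $\SO(3)\times S^1$ in \cite{Gozzi}.

Together these cases give a)--d).
\end{proof}

\begin{cor}
For a closed simply-connected $5$-manifold $M$ the following are equivalent:
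\begin{enumerate}
\item $M$ is one of the manifolds of Theorem \ref{A};
\item some metric on $M$ has a Killing field whose flow is not periodic;
\item $M$ collapses with bounded sectional curvature and diameter to a space of dimension at most three.
\end{enumerate}
\end{cor}

\begin{proof}
The closure of a non-periodic isometric flow is a torus of dimension at least two, so (2) implies (1). A collapse of a simply-connected manifold with bounded curvature and diameter, in which the dimension drops by $j$, yields an action of $T^j$; see \cite[Section 1]{PRT}. So (3) implies (1).

Conversely, the actions of Section \ref{s2} have no fixed points. A dense one-parameter subgroup of $T^2$ therefore gives a non-periodic Killing field without zeros. Shrinking the metric along this field collapses $M$ to $M/T^2$ with bounded curvature \cite{CG}.
\end{proof}

\begin{cor}
If a closed simply-connected $5$-manifold has torsion in its homology, then every $K$-contact structure on it, and in particular every Sasakian structure, is quasi-regular.
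\end{cor}

\begin{proof}
The Reeb field is Killing. If its flow is not periodic, then $T^2$ acts. A co-oriented contact manifold is spin$^c$, so Theorem \ref{B} shows that the homology is torsion-free.
\end{proof}

Although there are few manifolds, there are many actions, even on the sphere.

\begin{cor}
Every tame knot in $\Sph^3$ is the set of non-principal orbits of a $T^2$-action on $\Sph^5$.
\end{cor}

\begin{proof}
In Example \ref{linear}, take the characters subject to the single relation $2\chi_0+3\chi_1+5\chi_2=0$. Then $\Gamma$ is a triangle with edges of orders $2$, $3$ and $5$. Embed this triangle as the given knot, keep all the weights, and apply Theorem \ref{reconstruct}.

The knot group is normally generated by a meridian, whose square and cube are now both killed. So the first condition of Theorem \ref{sc} holds. The second does not depend on the embedding. The manifold is thus simply-connected with $n=3$ and $r=w=0$. By Theorem \ref{homology} it has $H_2=0$, so it is $\Sph^5$.
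\end{proof}

\end{document}
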